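\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lo}{\mathcal{L}^{\circ}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Nb}{\bar{N}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{L-space Intervals beyond Graph Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~D.~Rasmussen's Jankins--Neumann formula computes the L-space interval of a graph manifold from the intervals of the manifolds attached to its outermost Seifert piece. We remove the Seifert hypothesis. For an arbitrary three-manifold bounded by tori, we prove that each component of the interior of the L-space region lies between two monotone staircases, which are rational and locally finite away from the fillings with $b_1>0$. It follows that when $n$ Floer simple manifolds are attached to an arbitrary root, each endpoint of the resulting L-space interval depends on just one endpoint of each attached interval, and that $n+1$ fillings of the root decide whether the union is Floer simple.
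\end{abstract}
\maketitle

\section{Introduction}

Jankins and Neumann \cite{JN}, with a last case supplied by Naimi \cite{Naimi}, determined which Seifert fibered spaces over $S^2$ carry horizontal foliations. Plotted against the Seifert invariants, their answer is a region bounded by monotone staircases, which Calegari and Walker \cite{CW} named a ziggurat. By work of Lisca and Stipsicz \cite{LS}, the same staircases separate L-spaces from non-L-spaces. We show that on the Floer side this shape does not depend on having a Seifert fibration.

\subsection{Graph Manifolds}
For a three-manifold $Y$ with torus boundary, let $\LL(Y)$ be the set of slopes with L-space fillings, and $\Lo(Y)$ its interior. One calls $Y$ \emph{Floer simple} if $\Lo(Y)\neq\emptyset$. In that case $\LL(Y)=[[y_-,y_+]]$, where the double bracket denotes the closed arc from $y_-$ to $y_+$ if these slopes differ, and the complement of their common value otherwise.

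Suppose $Y=M\cup Y_1\cup\dots\cup Y_n$ is built by attaching \emph{daughters} $Y_i$ to all but one of the boundary tori of a \emph{root} $M$. The main theorem of \cite{R1}, in its principal case, is the following.

\begin{theorem}[S.~D.~Rasmussen \cite{R1}]\label{thm:old}
Let $Y$ be a Floer simple graph manifold other than a solid torus, whose root is Seifert fibered over a planar surface with Seifert data $y_j^{\textsc d}$. Write $\LL(Y_i)=[[y_{i-},y_{i+}]]$ in Seifert coordinates. Then $\LL(Y)=[[y_-,y_+]]$, where
\begin{align*}
y_-&=\max_{k>0}\,-\tfrac1k\Bigl(1+\textstyle\sum_j\lfloor y_j^{\textsc d}k\rfloor+\sum_i(\lceil y_{i+}k\rceil-1)\Bigr),\\
y_+&=\min_{k>0}\,-\tfrac1k\Bigl(-1+\textstyle\sum_j\lceil y_j^{\textsc d}k\rceil+\sum_i(\lfloor y_{i-}k\rfloor+1)\Bigr).
\end{align*}
\end{theorem}

Thus $y_-$ depends only on the right endpoints of the daughters, $y_+$ depends only on the left endpoints, and both dependences are given by decreasing staircase functions.

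The hypotheses on the daughters have since been removed, by \cite{R2} and the gluing theorem of Hanselman, Rasmussen, and Watson \cite{HRW}. For other roots, that gluing theorem reduces the problem to understanding the L-space fillings of $M$ itself. Little is known about the shape of that set when $M$ has several boundary tori. Santoro and Zhou \cite{SZ} recently determined it for two-bridge link exteriors, finding infinite staircases, and recorded general consequences of the one-boundary theory \cite{RR} under the name weak box-convexity. Massoni and Zung \cite{MZ} proved convexity and rationality theorems for the boundary slopes of foliations transverse to a fixed flow. They propose looking for such structure in Heegaard Floer homology, as a step towards the L-space conjecture.

\subsection{L-space Regions}\label{ss:regions}
Manifolds are compact, connected, and oriented, and Floer homology has coefficients in $\F=\Z/2$. Let $\partial M$ consist of $m\geq1$ tori $T_i$. Fix a Euclidean norm on each $H_1(T_i;\R)$, and let $e(\theta)$ be the unit vector at angle $\pi\theta$, with angles measured using the boundary orientation. This identifies the universal cover of the circle of slopes with $\R$, the deck translation being $\theta\mapsto\theta+1$.

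We call $\theta$ \emph{rational} if $e(\theta)$ is a positive multiple of a primitive class $w(\theta)\in H_1(T_i;\Z)$, and call $|w(\theta)|$ its \emph{height}. We regard the following as $\Z^m$-periodic subsets of $\R^m$.
\begin{itemize}
\item $\LL(M)$ is the set of rational $\theta$ whose Dehn filling $M(\theta)$ is an L-space.
\item $\Lo(M)$ is the open set of points having a neighborhood whose rational points all lie in $\LL(M)$.
\item $\BB(M)$ is the closed set of $\theta$ for which the classes $e(\theta_i)$ fail to form a basis of $H_1(M;\R)$. Its rational points are the fillings with $b_1>0$.
\end{itemize}
Write $x\le y$ if $x_i\le y_i$ for all $i$, and let $[x,y]=\prod[x_i,y_i]$, a possibly degenerate \emph{box}. Open intervals are written $\langle p,q\rangle$. Following \cite{MZ}, a set is \emph{box-convex} if it contains $[x,y]$ whenever it contains points $x\le y$.

\begin{theorem}\label{thm:convex}
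For every $M$, each connected component $\Omega$ of $\Lo(M)$ is box-convex. Consequently, there are functions $f^\Omega_\pm:\R^{m-1}\to[-\infty,\infty]$, nonincreasing in each variable, such that
\[
\Omega=\{(t,s)\in\R\times\R^{m-1}: f^\Omega_-(s)<t<f^\Omega_+(s)\}.
\]
\end{theorem}

\subsection{Arbitrary Roots}
Now let $M$ be any manifold with incompressible boundary tori $T_0,\dots,T_n$, where $n\ge1$. Form $Y$ by attaching a Floer simple manifold $Y_i$ with incompressible boundary to $T_i$ for each $i\ge1$. The slopes on $T_i$ outside $\Lo(Y_i)$ form a closed arc, possibly a point, which we lift to $[a_i,b_i]\subset\R$. Thus $a_i$ is the right endpoint of $\LL(Y_i)$ and $b_i$ is the left endpoint. Put
\[
c^j=(b_1,\dots,b_j,a_{j+1},\dots,a_n),\qquad 0\le j\le n,
\]
and let $\Gamma$ be the polygonal path from $a=c^0$ to $b=c^n$ through these points. Let $\Lambda$ be the set of $t$ for which $\{t\}\times\Gamma$ meets $\BB(M)$. It is determined by homology alone.

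Let $\Nb$ be the twisted $I$-bundle over the Klein bottle. To \emph{$\Nb$-fill} a torus along a rational slope is to attach $\Nb$ so that its rational longitude has that slope. Let $Z_j$ be the result of $\Nb$-filling $T_1,\dots,T_n$ along $c^j$. Finally, for a Floer simple manifold $Z$, let $\DD(Z)\subset\R$ be the set of slopes computed from its Turaev torsion in Section~\ref{ss:one}. Our main result is the following.

\begin{theorem}\label{thm:main}
For any such root $M$ and daughters $Y_i$:
\begin{enumerate}
\item $\Lo(Y)=\bigcup_\Omega\,\langle f_-^\Omega(a),\,f_+^\Omega(b)\rangle$, where $\Omega$ runs over the components of $\Lo(M)$, and $\langle p,q\rangle$ is empty if $p\geq q$.
\item $\Lo(Y)=\bigl(\Lo(Z_0)\cap\dots\cap\Lo(Z_n)\bigr)\setminus\Lambda$. Moreover, a rational $t$ for which $M(t)$ has incompressible boundary lies in $\LL(Y)$ if and only if it lies in $\bigl(\LL(Z_0)\cap\dots\cap\LL(Z_n)\bigr)\setminus\Lambda$.
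\item If $Y$ is Floer simple and $t\in\Lo(Y)$, then $\LL(Y)=[[y_-,y_+]]$, where
\[
y_-=\max\{d\in\DD(Z_0):d<t\},\qquad y_+=\min\{d\in\DD(Z_n):d>t\}.
\]
In particular, $\LL(Y)$ shares its left endpoint with $\LL(Z_0)$ and its right endpoint with $\LL(Z_n)$.
\end{enumerate}
\end{theorem}

For a Seifert root, part (3) gives Theorem~\ref{thm:old}, and part (2) takes the place of the list of cases used in \cite{R1} to decide Floer simplicity. The remaining slopes $t$, and daughters which are not Floer simple, are treated in Section~\ref{ss:isolated}. Since the root may be hyperbolic, the theorem applies recursively along the JSJ tree of any irreducible rational homology solid torus.

Results in one boundary variable reduce the question to the $2^n$ vertices of $[a,b]$. They do not say that $n+1$ vertices suffice, or that each endpoint always comes from the same vertex. These conclusions rest on Theorem~\ref{thm:convex}.

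\subsection{Rationality}
The graphs of $f^\Omega_\pm$ are staircases, with an explicit bound on the heights of their steps. For $\theta\notin\BB(M)$, let $S_i(\theta)\in H_2(M,\partial M;\R)$ be the basis dual to the $e(\theta_i)$, and let $R_i(\theta)$ be the Thurston norm of $S_i(\theta)$. Each $R_i$ is continuous off $\BB(M)$.

\begin{theorem}\label{thm:finite}
Let $Q$ be a box with rational vertices, disjoint from $\BB(M)$. Cut $Q$ along the finitely many hyperplanes $\theta_i=c$ for which $c$ is rational of height at most $\max_Q R_i$. Then $\LL(M)\cap Q$ is the set of rational points in a union of closed cells of this grid.
\end{theorem}

So for every link in every three-manifold, the corners of the L-space region and of its complement are rational away from $\BB$, and can accumulate only on $\BB$. They do accumulate there, both for Seifert spaces and in the examples of \cite{SZ}.

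\subsection{Two and Three Boundary Tori}
One might hope to replace connectedness in Theorem~\ref{thm:convex} by a homological condition. This is possible for two boundary tori, but not for three.

\begin{theorem}\label{thm:two}
Suppose $x\le y$ lie in $\Lo(M)$ and $[x,y]$ misses $\BB(M)$. If $m=2$, then $[x,y]\subset\Lo(M)$. This conclusion can fail when $M$ is the exterior of the Borromean rings.
\end{theorem}

\subsection{Organization}
Section~\ref{s:intervals} reviews L-space intervals and gluing. Section~\ref{s:convex} proves Theorem~\ref{thm:convex}, by associating to each component of $\Lo(M)$ a $\Z$-graded approximation to $\HF$. Section~\ref{s:main} deduces Theorem~\ref{thm:main}, and Section~\ref{s:rational} proves Theorem~\ref{thm:finite}. Section~\ref{s:obs} contains the proof of Theorem~\ref{thm:two} and some closing remarks.

\section{L-space intervals}\label{s:intervals}

The material in this section is either known or a routine extension of known results.

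\subsection{One boundary torus}\label{ss:one}
Let $Z$ have torus boundary and $b_1(Z)=1$, with rational longitude $l$. Write $\iota:H_1(\partial Z)\to H_1(Z)$ for the map induced by inclusion, $\phi:H_1(Z)\to\Z$ for a surjection, and $\|Z\|$ for the Thurston norm of a generator of $H_2(Z,\partial Z)$. Normalize the Turaev torsion $\tau(Z)$ so that its support $S$ contains $0$ and lies in $\{\phi\geq0\}$. For Floer simple $Z$, define $\DD(Z)\subset\R$ to consist of all lifts of $l$ and of the slopes of classes $\delta$ such that
\[
\iota(\delta)=x-y,\qquad x\notin S,\quad y\in S,\quad \phi(x)>\phi(y).
\]
A knot in an L-space $X$ is \emph{Floer simple} if its knot Floer homology has dimension $|H_1(X)|$.

\begin{theorem}[J.~Rasmussen, S.~D.~Rasmussen \cite{RR}]\label{thm:RR}
The following are equivalent: $Z$ is Floer simple; $Z$ has two L-space slopes; the core of some filling of $Z$ is a Floer simple knot. In this case the L-space slopes form either a closed arc with rational endpoints or the complement of $l$, and every component of $\Lo(Z)$ is a component of $\R\setminus\DD(Z)$.
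\end{theorem}

We also use Turaev's bound, quoted in \cite[Section 2.1]{RR}: every $x$ with $\phi(x)>\|Z\|$ lies in $S$. Hence
\begin{equation}\label{eq:turaev}
|\phi(\iota\, w(d))|\le\|Z\|\qquad\text{for all }d\in\DD(Z).
\end{equation}

\begin{theorem}[Hanselman, Rasmussen, Watson {\cite[Theorem 13]{HRW}}]\label{thm:HRW}
A union of two manifolds along their incompressible torus boundaries is an L-space if and only if every rational slope lies in $\Lo$ of at least one of them.
\end{theorem}

The manifold $\Nb$ has incompressible boundary, and all its slopes except the longitude are L-space slopes. For any $Z$ with torus boundary, an $\Nb$-filling of $Z$ along $t$ is an L-space if and only if $t\in\Lo(Z)$; see \cite{RR} and \cite[Section 3.1]{R1}.

\subsection{Boxes and $\Nb$-fillings}

\begin{lemma}\label{lem:box}
Let $Q\subset\R^m$ be a box.
\begin{enumerate}
\item[(a)] If $Q$ has rational vertices and no rational point in $\BB(M)$, then $Q$ misses $\BB(M)$. In particular, $\Lo(M)\cap\BB(M)=\emptyset$.
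\item[(b)] If $Q$ misses $\BB(M)$ and its vertices lie in $\LL(M)$, then so do all its rational points.
\item[(c)] If $Q$ misses $\BB(M)$ and its vertices lie in $\Lo(M)$, then $Q\subset\Lo(M)$.
\item[(d)] If $Q$ has rational vertices and all its rational points lie in $\Lo(M)$, then $Q\subset\Lo(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\BB(M)$ is the zero set of an integral multilinear form in the vectors $e(\theta_i)$. This form is a determinant if $b_1(M)=m$, and is zero otherwise. Subdivide $Q$ so that its sides have length less than $1$. The form has the same sign at adjacent vertices, since otherwise it has a rational zero on the edge between them. Every value on $Q$ is a nontrivial nonnegative combination of the values at the vertices, so it is nonzero.

Part (b) holds for a segment in a coordinate direction, by Theorem~\ref{thm:RR} applied to the filling of the other tori. The general case follows by induction on the dimension of $Q$. For (c), enlarge $Q$ slightly in every direction so that its vertices are rational, and apply (b). Part (d) follows from (a) and (c).
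\end{proof}

\begin{lemma}\label{lem:N}
A rational $\theta$ lies in $\Lo(M)$ if and only if an $\Nb$-filling of all boundary tori along $\theta$ is an L-space. If $M'$ is obtained by $\Nb$-filling some, but not all, of the tori along $s$, then $\Lo(M')$ is the slice of $\Lo(M)$ at $s$.
\end{lemma}

\begin{proof}
We prove the first statement by induction on $m$, the case $m=1$ having been quoted. Write $\theta=(\theta',\theta_m)$, and let $M'$ be the $\Nb$-filling of $T_m$ along $\theta_m$. By induction, it suffices to show that $\theta'\in\Lo(M')$ if and only if $\theta\in\Lo(M)$. For rational $r\in\R^{m-1}$, the manifold $M'(r)$ is an L-space exactly when $\theta_m\in\Lo(M(r))$.

If $\theta\in\Lo(M)$, this condition holds for all rational $r$ near $\theta'$, so $\theta'\in\Lo(M')$. Conversely, choose a box $Q'\subset\Lo(M')$ with rational vertices and with $\theta'$ in its interior. By Lemma~\ref{lem:box}(a), $Q'\times\{\theta_m\}$ misses $\BB(M)$. So for a short interval $J$ around $\theta_m$ with rational endpoints, $Q'\times J$ misses $\BB(M)$ and has all its vertices in $\LL(M)$. Lemma~\ref{lem:box}(b) now gives $\theta\in\Lo(M)$.

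In the second statement, the two open sets have the same rational points by the first statement. The slice is therefore contained in $\Lo(M')$, and Lemma~\ref{lem:box}(d) gives the reverse inclusion.
\end{proof}

\subsection{Gluing}
The next argument is the slope detection argument of \cite{BC,HRRW}, combined with Theorem~\ref{thm:HRW}.

\begin{prop}\label{prop:glue}
Let $M$ have incompressible boundary, and attach a manifold $Y_i$ with incompressible torus boundary to every $T_i$. The resulting closed manifold is an L-space if and only if every $Y_i$ is Floer simple and $[a,b]\subset\Lo(M)$, where $[a_i,b_i]$ lifts the arc of slopes outside $\Lo(Y_i)$.
\end{prop}

\begin{proof}
Attach manifolds with incompressible boundary to all tori except $T_i$. By van Kampen's theorem, the result $W$ has incompressible boundary. By Theorem~\ref{thm:HRW}, $W\cup Y_i$ is an L-space if and only if the $\Nb$-filling of $W$ along every rational $s_i\notin\Lo(Y_i)$ is an L-space.

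Replace the $Y_i$ by copies of $\Nb$ one at a time in this way. By Lemma~\ref{lem:N}, the closed manifold is an L-space if and only if every rational $s$ with $s_i\notin\Lo(Y_i)$ for all $i$ lies in $\Lo(M)$. If some $\Lo(Y_i)$ is empty, then some such $s$ lies in $\BB(M)$, and the condition fails. Otherwise, apply Lemma~\ref{lem:box}(d).
\end{proof}

\section{Box-convexity of L-space regions}\label{s:convex}

Suppose for a moment that $\HF(M(\theta))$ had a $\Z$-grading, supported in nonnegative degrees when $\theta$ lies above a point of $\Omega$, and in nonpositive degrees when $\theta$ lies below one. Between two points of $\Omega$ it would be supported in a single degree, and box-convexity would follow.

We construct a substitute with this behavior, by resolving each filling in terms of L-space fillings. The construction is in the spirit of N\'emethi's lattice homology \cite{Nem} and Liu's perturbed surgery complex \cite{Liu}. We never need to compare it with $\HF$ in general. What matters is that it does not change as the L-space fillings used to define it move within $\Omega$.

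\subsection{Input from bordered Floer homology}
Call rational points $\alpha<\beta<\alpha+1$ \emph{neighbors} if $w(\alpha),w(\beta)$ form a basis. Their \emph{mediant} $\gamma$ is the point between them with $w(\gamma)=w(\alpha)+w(\beta)$. Every open interval contains a pair of neighbors. Every rational point between two neighbors is obtained by taking mediants repeatedly. If $\alpha,\beta$ are neighbors, then so are $\beta,\alpha+1$.

Theorem~\ref{thm:convex} is unaffected by reversing all coordinates at once, and in this section we allow ourselves that reversal.

\begin{prop}\label{prop:bordered}
There is a triangulated category $\TT$ with $[2]=\mathrm{id}$, containing objects $E_\theta$ for rational $\theta$ with $E_{\theta+1}=E_\theta[1]$, such that the following hold.
\begin{enumerate}
\item[(B1)] For neighbors $\alpha<\beta$ with mediant $\gamma$, there is a distinguished triangle $E_\alpha\to E_\gamma\to E_\beta\to E_\alpha[1]$, and $\Hom(E_\beta,E_\alpha)=0$.
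\item[(B2)] Each $M$ determines a functor $H$ from $\TT^m$ to $\Z/2$-graded vector spaces. In each variable, $H$ is additive, turns $[1]$ into a change of parity, and takes distinguished triangles to long exact sequences.
\item[(B3)] $H(E_{\theta_1},\dots,E_{\theta_m})\cong\HF(M(\theta))$. Its Euler characteristic is multilinear in the $w(\theta_i)$, and equals $\pm|H_1(M(\theta))|$, interpreted as zero if this group is infinite.
\end{enumerate}
\end{prop}

\begin{proof}
This assembles standard results of Lipshitz, Ozsv\'ath, and Thurston. We use the $\Z/2$-grading on bordered invariants given by signs of intersection points, which is compatible with the pairing theorems \cite{Pet,HLW}.

Let $\TT$ be the homotopy category of bounded, finitely generated, $\Z/2$-graded type D structures over the torus algebra $\mathcal A$. The Grothendieck group of $\TT$ is the first homology of the torus, and the class of a solid torus is its meridian, up to sign \cite{Pet}. Let $E_\theta$ be $\widehat{CFD}$ of the solid torus with meridian $w(\theta)$, graded so that its class is $w(\theta)$.

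The triangle in (B1) is constructed for one triple of slopes in \cite[Section 11.2]{LOT}. The invertible bimodules of mapping classes \cite{LOTbim} carry it to every other triple. Its direction is thus the same for all triples, and we orient the coordinate to match. By \cite{LOTmor}, morphisms of both parities from $E_\beta$ to $E_\alpha$ form a copy of $\HF(S^3)=\F$. The connecting morphism is nonzero: otherwise $E_\gamma\cong E_\alpha\oplus E_\beta$ would have a six-dimensional space of endomorphisms, rather than $\HF(S^1\times S^2)=\F^2$. So the only nonzero morphism is odd, and $\Hom(E_\beta,E_\alpha)=0$.

Next, drill $m-1$ arcs out of $M$ to obtain $M'$ with connected boundary. Parametrize $\partial M'$ by the connected sum of $m$ genus one pointed matched circles, compatibly with the boundary orientations of the $T_i$. The associated algebra contains $\mathcal A^{\otimes m}$, with its tensor product grading. Set
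\[
H(D_1,\dots,D_m)=H_*\bigl(\widehat{CFA}(M')\boxtimes(D_1\otimes\dots\otimes D_m)\bigr).
\]
Both tensor products are functorial on homotopy categories and preserve mapping cones \cite[Section 2.3]{LOTbim}, which gives (B2). The type D structure $E_{\theta_1}\otimes\dots\otimes E_{\theta_m}$ is $\widehat{CFD}$ of a boundary connected sum of solid tori, whose union with $M'$ is $M(\theta)$. The pairing theorem \cite{LOT} gives the isomorphism in (B3). The Euler characteristic is multilinear because it factors through the Grothendieck group in each variable.
\end{proof}

Since $\HF$ of a closed manifold is never zero, $M(\theta)$ is an L-space if and only if the group in (B3) is supported in a single parity.

\subsection{Presentations}
For a set $A$ of objects of $\TT$, let $\EE(A)$ be the smallest class containing $A$ and $0$ which is closed under isomorphisms and extensions. For an open interval $I=\langle p,q\rangle$ of length less than $1$, let $\EE(I)$ be the class so generated by the $E_\theta$ with $\theta\in I$.

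\begin{definition}
A \emph{presentation} of a rational $\theta$ over $I$ consists of an integer $k$ with $p<\theta-k<q+1$ and a distinguished triangle
\[
P_{k+1}\to P_k\to E_{\theta-k}\to P_{k+1}[1],\qquad P_k,P_{k+1}\in\EE(I).
\]
We regard $P_\bullet=(P_{k+1}\to P_k)$ as a complex in degrees $k+1$ and $k$.
\end{definition}

\begin{lemma}\label{lem:exist}
A presentation exists for every $k$ with $p<\theta-k<q+1$.
\end{lemma}

\begin{proof}
If $\theta-k\in I$, take $P_k=E_{\theta-k}$ and $P_{k+1}=0$. If $\theta-k\in I+1$, take $P_k=0$ and $P_{k+1}=E_{\theta-k-1}$. We call these presentations \emph{trivial}.

Otherwise, choose neighbors $\alpha<\beta$ in $I$, so that $\beta<\theta-k<\alpha+1$. Put $\mathcal X=\EE(\{E_\beta\})$ and $\mathcal Y=\EE(\{E_\alpha\})[1]$. Let $\mathcal X*\mathcal Y$ be the class of objects $V$ fitting into a distinguished triangle $X\to V\to X'\to X[1]$ with $X\in\mathcal X$ and $X'\in\mathcal Y$. The operation $*$ is associative, by the octahedral axiom.

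By (B1) and $[2]=\mathrm{id}$, we have $\Hom(\mathcal X,\mathcal Y[1])=0$. So every extension in $\mathcal Y*\mathcal X$ splits, and $\mathcal Y*\mathcal X\subset\mathcal X*\mathcal Y$. It follows that $\mathcal X*\mathcal Y$ is closed under extensions. It contains $E_\beta$ and $E_{\alpha+1}$, so by (B1) and repeated mediants it contains $E_{\theta-k}$. Rotating the resulting triangle gives a presentation.
\end{proof}

\subsection{A graded invariant of a component}
Call an open box $I=\prod I_i$ \emph{admissible} if its sides have length less than $1$ and all its rational points lie in $\LL(M)$. Admissible boxes form a basis for the topology of $\Lo(M)$.

The Euler characteristic in (B3) is multilinear and nonzero at the rational points of an admissible box $I$. As in Lemma~\ref{lem:box}(a), it has constant sign there. The groups $\HF(M(\theta))$ with $\theta\in I$ are therefore all supported in the same parity. By (B2), so are all values of $H$ on $\prod\EE(I_i)$. Connecting homomorphisms change parity, so we obtain:
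\begin{equation}\label{eq:exact}
\begin{gathered}
\text{on }\textstyle\prod\EE(I_i),\text{ the functor $H$ takes distinguished triangles}\\
\text{in any one variable to short exact sequences.}
\end{gathered}
\end{equation}

Now let $\theta\in\R^m$ be \emph{any} rational point, and choose a presentation $P^i_\bullet$ of each $\theta_i$ over $I_i$. Then $H(P^1_\bullet,\dots,P^m_\bullet)$ is an $m$-fold complex of vector spaces. Let $G_I(\theta)$ be the homology of its total complex, $\Z$-graded by the sum of the $m$ degrees.

\begin{lemma}\label{lem:indep}
Up to graded isomorphism, $G_I(\theta)$ is independent of the presentations, and depends on $I$ only through the component $\Omega$ of $\Lo(M)$ containing $I$.
\end{lemma}

\begin{proof}
We change the presentation in one variable $i$ at a time. First suppose that $P_\bullet$ and $P'_\bullet$ use the same $k$. We argue as in Schanuel's lemma. Let $P''_k=P_k\oplus P'_k$, and complete the sum of the two maps to $E_{\theta_i-k}$ to a distinguished triangle
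\[
P''_{k+1}\to P''_k\to E_{\theta_i-k}\to P''_{k+1}[1].
\]
The octahedral axiom for $P_k\to P''_k\to E_{\theta_i-k}$ gives a commutative diagram
\[
\begin{array}{ccccc}
P_{k+1}&\longrightarrow&P''_{k+1}&\longrightarrow&P'_k\\
\downarrow&&\downarrow&&\|\\
P_k&\longrightarrow&P''_k&\longrightarrow&P'_k
\end{array}
\]
whose rows extend to distinguished triangles. The top row shows that $P''_{k+1}\in\EE(I_i)$, so $P''_\bullet$ is a presentation. By \eqref{eq:exact}, the diagram induces a short exact sequence of total complexes. Its third term is the cone of an identity map, and so is acyclic. Hence $P_\bullet$ and $P''_\bullet$ give isomorphic homology. By symmetry, so do $P'_\bullet$ and $P''_\bullet$.

At most two values of $k$ are permitted. If $k$ and $k-1$ both are, then $\theta_i-k\in I_i$. Their trivial presentations are then the same complex, namely $E_{\theta_i-k}$ in degree $k$. This proves independence of the presentations.

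If $I'\subset I$ are admissible, then a presentation over $I'_i$ is also a presentation over $I_i$, so $G_{I'}(\theta)\cong G_I(\theta)$. Two overlapping admissible boxes have admissible intersection, and so give the same answer. The lemma follows because $\Omega$ is connected.
\end{proof}

We may therefore write $G_\Omega(\theta)$.

\begin{lemma}\label{lem:degree}
Let $\theta$ be rational.
\begin{enumerate}
\item[(a)] If $\theta\ge x$ for some $x\in\Omega$, then $G_\Omega(\theta)$ vanishes in negative degrees.
\item[(b)] If $\theta\le y$ for some $y\in\Omega$, then $G_\Omega(\theta)$ vanishes in positive degrees.
\item[(c)] Suppose $\theta$ differs from a point of $\Omega$ in at most one coordinate. If $G_\Omega(\theta)$ is supported in a single degree, then $\theta\in\LL(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take an admissible box $\prod\langle p_i,q_i\rangle$ containing $x$. Since $\theta_i>p_i$, some $k\ge0$ is permitted in each variable. The total complex then lies in nonnegative degrees. For (b), take such a box containing $y$. Since $\theta_i<q_i$, some $k\le-1$ is permitted in each variable, and the total complex lies in nonpositive degrees.

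For (c), take an admissible box around the given point. Use trivial presentations in degree zero in every variable but the exceptional one. Suppressing the other variables, the total complex is a single map $H(P_{k+1})\to H(P_k)$ between spaces of the same parity. Its kernel and cokernel are the two graded pieces of $G_\Omega(\theta)$. By the long exact sequence, they are also the two parity summands of $\HF(M(\theta))$. One of them vanishes by hypothesis, so $M(\theta)$ is an L-space.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
Let $x\le y$ lie in $\Omega$. Since $\Omega$ is open, there are $x',y'\in\Omega$ such that the open box $Q=\prod Q_i$, with $Q_i=\langle x_i',y_i'\rangle$, contains $[x,y]$. By Lemma~\ref{lem:degree}(a) and (b), $G_\Omega(\theta)$ is supported in degree zero for every rational $\theta\in Q$.

Choose an open box $\prod I_i\subset Q\cap\Omega$ around $x$, and put
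\[
Q^j=Q_1\times\dots\times Q_j\times I_{j+1}\times\dots\times I_m.
\]
We show by induction that $Q^j\subset\Omega$. This holds for $j=0$. Each rational point of $Q^j$ differs from a point of $Q^{j-1}\subset\Omega$ in at most one coordinate, so it lies in $\LL(M)$ by Lemma~\ref{lem:degree}(c). Thus $Q^j\subset\Lo(M)$. Since $Q^j$ is connected and contains $x$, it lies in $\Omega$. Taking $j=m$ gives $[x,y]\subset\Omega$.

For the second statement, consider the open sets $U=\Omega+\R^m_{\ge0}$ and $D=\Omega-\R^m_{\ge0}$. Define
\[
f^\Omega_-(s)=\inf\{t:(t,s)\in U\},\qquad f^\Omega_+(s)=\sup\{t:(t,s)\in D\}.
\]
These functions are nonincreasing, and we have $U=\{t>f^\Omega_-(s)\}$ and $D=\{t<f^\Omega_+(s)\}$. Box-convexity says exactly that $\Omega=U\cap D$. \qed

\section{L-space intervals for arbitrary roots}\label{s:main}

\subsection{Proof of Theorem~\ref{thm:main}}
For $x\le y$, the \emph{staircase} from $x$ to $y$ is the path which increases the coordinates from $x_i$ to $y_i$ one at a time, in order.

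\begin{prop}\label{prop:stair}
For any $M$, we have $[x,y]\subset\Lo(M)$ if and only if the staircase from $x$ to $y$ misses $\BB(M)$ and has all its vertices in $\Lo(M)$.
\end{prop}

\begin{proof}
Necessity follows from Lemma~\ref{lem:box}(a). Conversely, each edge of the staircase lies in $\Lo(M)$ by Lemma~\ref{lem:box}(c). So $x$ and $y$ lie in the same component, and Theorem~\ref{thm:convex} applies.
\end{proof}

Now take $M$ and $Y$ as in Theorem~\ref{thm:main}. We claim that
\begin{equation}\label{eq:box}
\Lo(Y)=\{t:\{t\}\times[a,b]\subset\Lo(M)\}.
\end{equation}
For rational $t$, this is Proposition~\ref{prop:glue} with $\Nb$ attached to $T_0$ along $t$. The right side is open, so it is contained in $\Lo(Y)$. For the reverse inclusion, apply Lemma~\ref{lem:box}(d) to $J\times[a,b]$, where $J\subset\Lo(Y)$ is any closed interval with rational endpoints.

The connected set $\{t\}\times[a,b]$ lies in $\Lo(M)$ if and only if it lies in one component $\Omega$. By Theorem~\ref{thm:convex}, this happens if and only if $f_-^\Omega(s)<t<f_+^\Omega(s)$ for all $s\in[a,b]$. By monotonicity, this is the condition $f_-^\Omega(a)<t<f_+^\Omega(b)$. This proves (1).

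By Lemma~\ref{lem:N}, $(t,c^j)\in\Lo(M)$ if and only if $t\in\Lo(Z_j)$. The first statement of (2) thus follows from \eqref{eq:box} and Proposition~\ref{prop:stair}. For the second, suppose $M(t)$ has incompressible boundary. By Proposition~\ref{prop:glue}, $t\in\LL(Y)$ if and only if $[a,b]\subset\Lo(M(t))$. By Lemma~\ref{lem:N}, $c^j\in\Lo(M(t))$ if and only if $t\in\LL(Z_j)$. Since $\BB(M(t))$ is the slice of $\BB(M)$ at $t$, Proposition~\ref{prop:stair} for $M(t)$ completes the proof of (2).

The open intervals in (1) are pairwise disjoint, so each nonempty one is a component of $\Lo(Y)$. Let $\langle f_-^\Omega(a),f_+^\Omega(b)\rangle$ be the one containing $t$. The slice of $\Omega$ at $a$ is $\langle f_-^\Omega(a),f_+^\Omega(a)\rangle$, and it contains $t$. By Lemma~\ref{lem:N}, it is a component of $\Lo(Z_0)$. Theorem~\ref{thm:RR} therefore gives
\[
f_-^\Omega(a)=\max\{d\in\DD(Z_0):d<t\}.
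\]
The slice at $b$ gives the formula for $f^\Omega_+(b)$ in the same way. This proves (3). \qed

\medskip
Once one corner is known, Floer simplicity of $Y$ can be tested using torsions alone.

\begin{cor}\label{cor:torsion}
Let $t\in\Lo(Z_0)$ be rational. For $1\le j\le n$, let $W_j$ be the result of $\Nb$-filling $T_0$ along $t$, and $T_i$ along $c^j_i$ for each $i\neq0,j$. Then $t\in\Lo(Y)$ if and only if $[a_j,b_j]\cap\DD(W_j)=\emptyset$ for $j=1,\dots,n$ in turn. At each stage, $W_j$ is Floer simple provided that the earlier tests have been passed.
\end{cor}

\begin{proof}
If $(t,c^{j-1})\in\Lo(M)$, then $a_j\in\Lo(W_j)$ by Lemma~\ref{lem:N}. By Theorem~\ref{thm:RR}, the edge from $(t,c^{j-1})$ to $(t,c^j)$ then lies in $\Lo(M)$ exactly when $[a_j,b_j]$ misses $\DD(W_j)$. Now use \eqref{eq:box} and Proposition~\ref{prop:stair}.
\end{proof}

\subsection{The remaining fillings}\label{ss:isolated}
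If some daughter is not Floer simple, Proposition~\ref{prop:glue} shows that $\Lo(Y)=\emptyset$. It also shows that $t\notin\LL(Y)$ whenever $M(t)$ has incompressible boundary.

For arbitrary daughters with incompressible boundary, it remains to consider $t$ for which $M(t)$ has compressible boundary. Then $M(t)$ is a connected sum of solid tori with a manifold $M'$ whose boundary is incompressible or empty. Let $\mu_i$ be the meridians of these solid tori. The manifold $Y(t)$ is the connected sum of the $Y_i(\mu_i)$ with the union of $M'$ and the other daughters. It is an L-space if and only if each $\mu_i\in\LL(Y_i)$ and this last union is an L-space. When $\partial M'\neq\emptyset$, the latter condition is decided by Propositions~\ref{prop:glue} and~\ref{prop:stair}.

\subsection{Seifert roots}
Let $M$ be Seifert fibered over a planar surface. When its $\Nb$-filling along $s$ is Floer simple, the endpoints of the L-space interval are given by the expressions in Theorem~\ref{thm:old} with $y_{i-}=y_{i+}=s_i$. This case is due to Jankins, Neumann, and Naimi \cite{JN,Naimi}, together with Boyer and Clay \cite{BC}; see \cite[Sections 2 and 4.1]{R1}.

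Orient our coordinates to agree with the Seifert coordinates, so that $a_i$ lifts $y_{i+}$ and $b_i$ lifts $y_{i-}$. Theorem~\ref{thm:main}(3) says to evaluate the first expression at $s=a$ and the second at $s=b$. The result is Theorem~\ref{thm:old}.

\section{Rationality}\label{s:rational}

\subsection{Slopes of large height}
The first conclusion of the next lemma is a version of J.~Rasmussen's observation that knots of small genus in L-spaces are Floer simple \cite{JR}. We use the notation of Section~\ref{ss:one}, and omit $\iota$.

\begin{lemma}\label{lem:height}
Let $Z(\mu)$ be an L-space, where $\mu$ is a primitive class with $|\phi(\mu)|>\|Z\|$. Then the core $K$ of the filling is Floer simple, and the slope of $\mu$ lies in $\Lo(Z)$.
\end{lemma}

\begin{proof}
The group $\widehat{HFK}(K)$ is graded by relative $\mathrm{Spin}^c$ structures, which form an affine copy of $H_1(Z)$. If it is nonzero in gradings $\xi$ and $\xi'$, then
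\[
|\phi(\xi-\xi')|\le\|Z\|+|\phi(\mu)|
\]
by \cite{Ni,NW}. The right side is less than $2|\phi(\mu)|$. So in each orbit of $\mu$, the group has the form $V_0\oplus V_1$, supported in two gradings $\xi$ and $\xi+\mu$.

Consider the reduced knot Floer complex over $\F[U,V]$ for this orbit. Its vertical and horizontal differentials are maps $d_v:V_1\to V_0$ and $d_h:V_0\to V_1$. Each computes $\HF(Z(\mu))$ in one $\mathrm{Spin}^c$ structure, and so has one-dimensional homology. Both maps therefore have the same rank $r$, and $\dim V_0+\dim V_1=2r+1$.

The coefficient of $UV$ in $\partial^2=0$ gives $d_vd_h=0$ on $V_0$ and $d_hd_v=0$ on $V_1$. Hence $\dim V_0\ge2r$ and $\dim V_1\ge2r$, which forces $r=0$. Thus $K$ is Floer simple.

By Theorem~\ref{thm:RR}, $Z$ is Floer simple. By \eqref{eq:turaev}, the slope of $\mu$ is not in $\DD(Z)$, so it is not an endpoint of $\LL(Z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
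Let $\theta\in\LL(M)\cap Q$, and suppose $\theta_i$ has height greater than $R_i(\theta)$. Let $Z$ be the Dehn filling of the other tori along $\theta$. The class $S_i(\theta)$ pairs trivially with $w(\theta_j)$ for $j\ne i$, so it extends to a class in $H_2(Z,\partial Z;\R)$. Capping surfaces off with disks does not increase their complexity, so this extension has Thurston norm at most $R_i(\theta)$. Its pairing with $w(\theta_i)$ is the height of $\theta_i$. After rescaling, we find that $|\phi(w(\theta_i))|>\|Z\|$. Lemma~\ref{lem:height} gives $\theta_i\in\Lo(Z)$.

Now let $\theta\in\LL(M)\cap Q$ be arbitrary. The open cell containing it is a product of points and open intervals. Suppose its $i$th factor is an open interval $J$, and form $Z$ as before. The closure $\bar J$ contains no lift of the longitude of $Z$, because $Q$ misses $\BB(M)$. By the previous paragraph, $J$ contains no point of $\LL(Z)\setminus\Lo(Z)$. Since $\theta_i\in J\cap\LL(Z)$, Theorem~\ref{thm:RR} shows that every rational point of $\bar J$ lies in $\LL(Z)$.

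Changing one coordinate at a time in this way, we reach every rational point in the closure of the cell. \qed

\begin{cor}
Let $s\in\R^{m-1}$ be any point, rational or not, in the projection of a component $\Omega$. If the point $p=(f^\Omega_\pm(s),s)$ is not in $\BB(M)$, then $f^\Omega_\pm(s)$ is rational, of height at most $R_1(p)$.
\end{cor}

\begin{proof}
Take a small box $Q$ with rational vertices and with $p$ in its interior. Inside $Q$, the set $\Lo(M)$ is the interior of a union of closed cells, and hence is a union of open cells. The point $p$ is not in $\Lo(M)$, but it is a limit of points of $\Omega$ with the same $s$. So its first coordinate is one of the values along which $Q$ is cut. Shrinking $Q$ gives the bound.
\end{proof}

The height bound cannot be improved in general. For a nontrivial positive L-space knot in $S^3$ of genus $g$, the endpoint $2g-1$ attains it.

\section{Observations}\label{s:obs}

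\subsection{Two boundary tori}
For a rational homology sphere, normalize the $\Z/2$-grading on $HF^+$ so that the towers are even. The following is a standard consequence of the mapping cone formula.

\begin{lemma}\label{lem:parity}
Let $\mu\in\Lo(Z)$ and let $\theta\neq\mu$ be rational, with no lift of the longitude in the closed interval between them. There is a parity $\varepsilon$, depending only on our orientation convention, such that $HF_{\mathrm{red}}(Z(\theta))$ is supported in parity $\varepsilon$ if $\theta>\mu$, and in the opposite parity if $\theta<\mu$.
\end{lemma}

\begin{proof}
Move $\mu$ slightly to a rational slope of large height. By Lemma~\ref{lem:height}, its core $K$ is Floer simple. The manifold $Z(\theta)$ is an integral surgery on the connected sum of $K$ with the core of a Heegaard solid torus in a lens space \cite[Section 2.4]{RR}. This sum is again a Floer simple knot. The rational self-linking number of its framing is the surgery coefficient of $\theta$ on $K$, measured from the rational longitude. It is positive on one side of $\mu$ and negative on the other, with the sides determined by the orientation convention.

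By \cite[Theorem 6.1]{OS}, $HF^+(Z(\theta))$ in each $\mathrm{Spin}^c$ structure is the homology of a zigzag of maps from complexes $A^+$ to complexes $B^+$. It may be truncated to a finite zigzag, which has an $A^+$ at both ends for positive framing and a $B^+$ at both ends for negative framing. For a Floer simple knot, every $A^+$ and $B^+$ has the homology of a single tower, and every map is surjective on homology.

In the positive case the total map is surjective, so $HF^+$ is its kernel, and is entirely even. In the negative case the cokernel is $U$-divisible and contains the tower. Then $HF_{\mathrm{red}}$ is a quotient of the kernel, which is odd.
\end{proof}

\begin{prop}\label{prop:two}
Let $m=2$, and let $x\le y$ lie in $\Lo(M)$. If the staircase from $x$ to $y$ misses $\BB(M)$, then $[x,y]\subset\Lo(M)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:box}(c), we may assume $x_1<y_1$ and $x_2<y_2$. Take any rational $x'$ and $y'$ close to $x$ and $y$, and let $X=M(y_1',x_2')$. Apply Lemma~\ref{lem:parity} to the Dehn filling of $T_2$ along $x_2'$, with $\mu=x_1'<y_1'$. It shows that $HF_{\mathrm{red}}(X)$ has parity $\varepsilon$. Apply it to the Dehn filling of $T_1$ along $y_1'$, with $\mu=y_2'>x_2'$. It shows that $HF_{\mathrm{red}}(X)$ has the opposite parity.

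So $X$ is an L-space for all such $x'$ and $y'$, which means that $(y_1,x_2)\in\Lo(M)$. Now apply Proposition~\ref{prop:stair}.
\end{proof}

This proves the first statement of Theorem~\ref{thm:two}. Applied to $\Nb$-fillings of $T_0$, it also shows that for any root with three boundary tori, the first formula in Theorem~\ref{thm:main}(2) shortens to
\[
\Lo(Y)=\bigl(\Lo(Z_0)\cap\Lo(Z_2)\bigr)\setminus\Lambda.
\]

\subsection{The Borromean rings}
Let $M$ be the exterior of the Borromean rings, with the usual surgery coefficients $(r_1,r_2,r_3)$. Then $\BB(M)$ is the set where some $r_i=0$. Each vertex of $[1,\infty]^3$ gives $S^3$ or the Poincar\'e sphere, so $\langle1,\infty\rangle^3\subset\Lo(M)$ by Lemma~\ref{lem:box}(b). The link is amphichiral, so $\langle-\infty,-1\rangle^3\subset\Lo(M)$ as well.

For rational $\epsilon>0$, let $Q_\epsilon$ be the box whose three sides run from $1+\epsilon$ through $\infty$ to $-1-\epsilon$. It misses $\BB(M)$, and its two extreme vertices lie in $\Lo(M)$. Suppose $Q_\epsilon\subset\Lo(M)$ for all $\epsilon$. By Theorem~\ref{thm:finite}, $\LL(M)$ is closed among the rational points outside $\BB(M)$, so it would contain $(1,-1,1)$. But this filling is $+1$ surgery on the figure-eight knot, which is not an L-space. This completes the proof of Theorem~\ref{thm:two}.

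\subsection{Scope of the results}
For a general root we do not obtain a closed expression in floors and ceilings. The functions $f^\Omega_\pm$ are computed from Turaev torsions, starting from one known point of $\Omega$. Indeed, any two rational points of $\Omega$ are joined within $\Omega$ by finitely many coordinate segments, and each segment is certified as in Corollary~\ref{cor:torsion}. Such a starting point is already required in \cite{RR}, when $m=1$. Without one, Theorem~\ref{thm:finite} still reduces the determination of $\LL(M)$, on any box missing $\BB(M)$, to finitely many computations of $\HF$.

Our results concern L-spaces only. If the L-space conjecture holds, they describe the shape of the set of irreducible fillings with taut foliations as well, but we prove nothing about foliations here.

\end{document}
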